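\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\fC}{{\mathfrak{C}}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Left cells in type $F_4$ without computing Kazhdan--Lusztig polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Geck, the left cell representations of a Coxeter group of type
$F_4$ are the constructible representations, for every positive weight
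function. We give a proof which needs no computer. The main step is valid for
all finite Coxeter groups: the weighted sum of the reflections acts as a scalar
on each left cell representation. It follows from Carlson's theorem, applied to
the differential equation of the Dunkl kernel. The result in type $F_4$ is then
deduced from an induction table with five rows.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $(W,S)$ be a finite Coxeter system and $L$ a positive weight function on
$W$. Thus we are given integers $L(s)>0$ ($s\in S$) which agree on conjugate
generators. Lusztig \cite{Lu03} attaches two sets of representations of $W$ to
these data. The left cell representations are defined by means of the
Kazhdan--Lusztig basis. The constructible representations are obtained
recursively, by truncated induction from parabolic subgroups and tensoring with
the sign character. He conjectures that the two sets coincide
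\cite[22.29]{Lu03}.

In type $F_4$ we number the generators as follows, and we put
$a=L(s_1)=L(s_2)$ and $b=L(s_3)=L(s_4)$.
\begin{center}
\begin{picture}(200,22)
\put( 10, 3){$F_4$}
\put( 61,13){$s_1$}\put( 91,13){$s_2$}\put(121,13){$s_3$}\put(151,13){$s_4$}
\put( 65, 5){\circle*{5}}\put( 95, 5){\circle*{5}}
\put(125, 5){\circle*{5}}\put(155, 5){\circle*{5}}
\put( 65, 5){\line(1,0){30}}\put( 95, 7){\line(1,0){30}}
\put( 95, 3){\line(1,0){30}}\put(125, 5){\line(1,0){30}}
\end{picture}
\end{center}
Our purpose is to give a simpler proof of the main theorem of \cite{Ge04}.

\begin{thm}[Geck \protect{\cite[Theorem~1.1]{Ge04}}] \label{main}
In type $F_4$, for all $a,b>0$, a representation of $W$ is carried by a left
cell if and only if it is constructible.
\end{thm}

The proof in \cite{Ge04} reduces the possible ratios $b/a$ to fourteen cases.
In each of them, the Kazhdan--Lusztig polynomials of this group of order $1152$
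are computed by machine. Geck later showed that Lusztig's conjecture follows
from the properties P1--P15 of \cite[14.2]{Lu03}, and he verified these in type
$F_4$; see \cite{Ge05}, \cite{Ge11}. That verification also rests on machine
computation. The case $a=b$ is due to Lusztig \cite{Lu86} and depends there on
geometry. We shall use none of these results. (The companion Theorems~1.2
and~1.3 of \cite{Ge04}, on distinguished involutions and on the left preorder,
are neither used nor reproved here.)

The computation is replaced by one general statement. For a positive root
$\alpha$, let $s_\alpha$ be the reflection in $\alpha$, and put $L_\alpha=L(s)$
where $s\in S$ is conjugate to $s_\alpha$. We have a central element
\[ \Omega=\sum_{\alpha>0}L_\alpha s_\alpha\in\Z[W].\]

\begin{thm} \label{scalar}
For any finite Coxeter group $W$ and any positive weight function, $\Omega$
acts as a scalar on each left cell representation.
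\end{thm}

Section~2 reduces Theorem~\ref{scalar} to a non-vanishing statement, which is
proved in Section~3. In Section~4 we induce the left cells of a subgroup of
type $B_3$ to $F_4$ and split the result into eigenspaces of $\Omega$. With a
few easily handled exceptions, these eigenspaces are already the constructible
representations. The numerical input consists of standard character-theoretic
data: the induction table, some leading coefficients of Schur elements, and the
list of constructible representations.

Theorem~\ref{scalar} is a known consequence of P1--P15; compare the results of
Mathas \cite{Ma} and Lusztig \cite{Lu15} on the action of the longest element
on cell modules. It is also predicted by the conjectures of Bonnaf\'e and
Rouquier \cite{BR}. The differential system in Section~3 goes back to de Jeu
\cite{dJ}, and Lemma~\ref{asymp} is a quantitative version of an argument of
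R\"osler and de Jeu \cite{RdJ}. The realisation of Hecke algebras by monodromy
is classical \cite{Op}, \cite{BMR}; for braid group actions given by Stokes
matrices, as in Lemma~\ref{monodromy}, see Xu \cite{Xu}. What seems to be new
is the growth argument which links this system to the Kazhdan--Lusztig basis.

\section{Left cells and the sum of the reflections} \label{sec:cells}

In this section and the next, $W$ is any finite Coxeter group, with length
function $l$ and longest element $w_0$. Let $H$ be the Iwahori--Hecke algebra
over $\Z[v,v^{-1}]$, with basis $\{T_w\}$ and quadratic relations
$T_s^2=1+(v^{L(s)}-v^{-L(s)})T_s$. The bar involution is given by
$\bar v=v^{-1}$ and $\overline{T}_w=T_{w^{-1}}^{-1}$. The Kazhdan--Lusztig
element $C_w$ is the unique bar-invariant element of
$T_w+\sum_y v^{-1}\Z[v^{-1}]\,T_y$.

Call $X\subseteq W$ \emph{closed} if the $C_w$ ($w\in X$) span a left ideal
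$H_X$. We have $y\leq_L w$ if every closed set containing $w$ contains $y$. The
associated equivalence classes are the left cells. Each left cell $\fC$ has the
form $X\setminus X'$ with $X'\subset X$ closed, and it \emph{carries} the
representation $[\fC]$ of $W$ obtained from $H_X/H_{X'}$ at $v=1$. A union of
left cells carries the corresponding direct sum; for instance, $W$ carries the
regular representation. The convention in \cite{Ge04} differs from ours by the
sign character, which affects neither theorem.

We write elements of $H$ as column vectors in the basis $\{T_w\}$, and we
denote left multiplication by $h$ simply by $h$. The matrix $T_s$ is symmetric,
so the transpose of $T_w$ is $T_{w^{-1}}$. When $v$ is given a complex value,
we identify $T_w$ with the vector $w\in\C[W]$. We give $\C[W]$ the Hermitian
form for which $W$ is an orthonormal basis.

Let $K=\R(v)$. We need the following standard facts
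\cite[7.2.6, 8.1.7, \S\S 9.2--9.4]{GP}.
\begin{itemize}
\item The algebra $H_K=K\otimes H$ is split semisimple. Its simple modules
$E_v$ correspond to the $E\in\Irr(W)$ by specialising characters at $v=1$.
\item $\Omega$ acts on $E$ by an integer $\omega_E$, and $T_{w_0}^2$ acts on
$E_v$ by $v^{2\omega_E}$.
\item The coefficient of $T_1$ in $h\in H_K$ is
$\sum_E\operatorname{trace}(h,E_v)/c_E$, where $c_E\in\R[v,v^{-1}]$ is the
Schur element. The highest and the lowest term of $c_E$ have the same
coefficient $f_E>0$, and $f_{E\otimes\sgn}=f_E$.
\end{itemize}

We begin with two elementary lemmas. For $I\subseteq S$, let $X_I$ be the set
of minimal representatives of the cosets $xW_I$.

\begin{lem}[Geck \cite{Ge03}] \label{induction}
If $\fC$ is a left cell of $W_I$, then $X_I\fC$ is a union of left cells of
$W$, and it carries $\Ind_{W_I}^W[\fC]$.
\end{lem}

\begin{proof}
Let $Y$ be closed in $W_I$. The left ideal $\sum_{u\in Y}HC_u$ is bar-stable.
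It is induced from the left ideal attached to $Y$, and it has the basis
$T_xC_u$ ($x\in X_I$, $u\in Y$). Now $T_xC_u-T_{xu}$ is a
$v^{-1}\Z[v^{-1}]$-combination of elements $T_y$ with $l(y)<l(xu)$. So the bar
involution is unitriangular on this basis. The usual construction of the
Kazhdan--Lusztig basis \cite[5.2]{Lu03} can therefore be carried out inside the
ideal, and shows that it is $H_{X_IY}$. Apply this to closed sets $Y'\subset Y$
with $Y\setminus Y'=\fC$.
\end{proof}

For a representation $M=\sum m_EE$ of $W$, we put $\nu(M)=\sum m_E/f_E$. The
idea of the next lemma, that cell modules are projective over a suitable ring,
comes from Gyoja \cite{Gy}, Rouquier \cite{Ro} and Geck \cite[\S 3]{Ge05}; see
also \cite{Ge02}.

\begin{lem} \label{lower}
We have $\nu([\fC])\geq1$ for every left cell $\fC$.
\end{lem}

\begin{proof}
Let $X$ be closed, and let $Z$ be the matrix with columns $C_w$ ($w\in X$).
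Since $Z^{\rm tr}Z\equiv1\bmod v^{-1}$, the orthogonal projection
$Z(Z^{\rm tr}Z)^{-1}Z^{\rm tr}$ onto $KH_X$ has entries in $\Z[[v^{-1}]]$. Its
kernel is a left ideal, because the $T_s$ are symmetric. Hence this projection
is right multiplication by an idempotent $e$, and $\operatorname{trace}(e,E_v)$
is the multiplicity of $E_v$ in $KH_X=H_Ke$. The coefficient of $T_1$ in $e$ is
an entry of the projection.

Write $\fC=X\setminus X'$ and $[\fC]=\sum m_EE$. Subtracting the coefficients
for $X$ and $X'$ gives $\sum m_E/c_E\in\Z[[v^{-1}]]$. The leading coefficient
of this series is an integer, and it is the sum of some of the positive terms
$m_E/f_E$.
\end{proof}

In what follows, $j$ and $k$ run over the eigenvalues of $\Omega$. The elements
\begin{equation} \label{pik}
\pi_k=\prod_{j\neq k}\frac{T_{w_0}^2-v^{2j}}{v^{2k}-v^{2j}}\in H_K
\end{equation}
are central idempotents. They are characterised by $\sum\pi_k=1$ and
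$T_{w_0}^2\pi_k=v^{2k}\pi_k$. Since $\overline{T}_{w_0}=T_{w_0}^{-1}$, they are
bar-invariant.

\begin{prop} \label{key}
Let $w\in W$, and let $k$ be minimal such that $\pi_kC_w\neq0$. Then the vector
$\pi_kC_w$ does not tend to $0$ as $v\to+\infty$.
\end{prop}

We postpone the proof to Section~3 and first draw the consequences.

\begin{proof}[Proof of Theorem~\ref{scalar}]
By \eqref{pik}, the matrix $\pi_k$ has entries in $\Z((v^{-1}))$. For real
$v>1$ it is a symmetric idempotent, so its entries are bounded. Hence, as
$v\to+\infty$, it tends to a symmetric idempotent $(p_{xy})$ with integer
entries. The equations $p_{xx}=\sum_yp_{xy}^2$ force this limit to be diagonal.
Since $\sum\pi_k=1$ and $C_w\to w$, each $w\in W$ determines a unique
eigenvalue $\omega(w)$ such that
\[ \pi_kC_w\to w \quad\mbox{if $k=\omega(w)$},\qquad
   \pi_kC_w\to 0 \quad\mbox{otherwise}.\]
Taking traces, we see that $\omega(w)=k$ for exactly $\dim\pi_kH_K$ elements
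$w$.

Consider the ideal $H_{\geq k}=\bigoplus_{j\geq k}\pi_jH_K$.
Proposition~\ref{key} says that $C_w\in H_{\geq\omega(w)}$. By counting
dimensions, the $C_w$ with $\omega(w)\geq k$ form a basis of $H_{\geq k}$. So
these $w$ form a closed set, and $\omega$ is constant on left cells.

Let $k$ be its value on $\fC$. For $w\in\fC$, the element
$(T_{w_0}^2-v^{2k})C_w$ lies in $\bigoplus_{j>k}\pi_jH_K$, so it involves no
$C_y$ with $y\in\fC$. Thus $T_{w_0}^2$ acts on the cell module by $v^{2k}$, and
$\omega_E=k$ for every constituent $E$ of $[\fC]$.
\end{proof}

By a \emph{layer} of a representation we mean a non-zero eigenspace of
$\Omega$. Lemma~\ref{induction} and Theorem~\ref{scalar} combine as follows.

\begin{cor} \label{layers}
Let $Y$ be a union of left cells of $W_I$ which carries $M$. Then $X_IY$ is
partitioned into unions of left cells which carry the layers of
$\Ind_{W_I}^WM$. \qed
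\end{cor}

\begin{cor} \label{typeB}
Let $W$ be of type $B_n$, with weight $p$ on the sign changes and weight $q$ on
the transpositions. If $p/q\notin\{1,\dots,n-1\}$, then every left cell
representation is irreducible.
\end{cor}

For $p/q>n-1$ this is due to Bonnaf\'e and Iancu \cite{BI}.

\begin{proof}
Label $\Irr(W)$ by bipartitions, with $(n,\varnothing)$ the trivial
representation. The eigenvalues of the Jucys--Murphy elements give
\begin{equation} \label{content}
\omega_{(\lambda,\mu)}=p\,(|\lambda|-|\mu|)+2q\cdot
(\mbox{sum of the contents of the boxes of $\lambda$ and $\mu$}).
\end{equation}
Induction from $B_{n-1}$ adds one box in all possible ways. A box of content
$c$ added to $\lambda$ contributes $p+2qc$, and a box of content $c'$ added to
$\mu$ contributes $-p+2qc'$. Since $c'-c\leq n-1$, these contributions are
pairwise distinct. So all layers of the induced representation are irreducible.
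Now use Corollary~\ref{layers} and induction on $n$.
\end{proof}

\section{On the monodromy of the Dunkl system} \label{sec:ode}

This section is devoted to Proposition~\ref{key}. We put $v=e^{\pi iz}$ and
construct a holomorphic function of $z$ whose norm on the imaginary axis is
that of $\pi_kC_w$. The following theorem prevents it from being too small
there.

\medskip\noindent
\textbf{Carlson's theorem} \cite[\S 5.8]{Ti}. \emph{Let $\phi$ be holomorphic
and $O(e^{c|z|})$ on the half-plane $\Re z\geq0$. If $\phi=O(e^{-\delta|z|})$
on the imaginary axis for some $\delta>0$, then $\phi=0$.}
\medskip

Let $V$ be the reflection representation, with roots normalised by
$(\alpha,\alpha)=2$, and let $V_+$ be the open fundamental chamber. Fix a unit
vector $\rho\in V_+$ with $w_0\rho=-\rho$. The group $W$ acts on $\C[W]$ by
left multiplication. For $x\in V_\C$, define a diagonal operator on $\C[W]$ by
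$\Lambda(x)w=(x,w\rho)\,w$. Then $w\Lambda(x)w^{-1}=\Lambda(wx)$. For $z\in\C$,
consider the $W$-equivariant system
\begin{equation} \label{dunkl}
dF=\Bigl(i\,d\Lambda(x)+z\sum_{\alpha>0}L_\alpha s_\alpha\,
d\log(\alpha,x)\Bigr)F
\end{equation}
for a function $F$ with values in $\operatorname{End}(\C[W])$, on the
complement of the reflecting hyperplanes in $V_\C$. This system is integrable.
Indeed, the second term is the flat Knizhnik--Zamolodchikov connection
\cite[\S 4]{BMR}, and the mixed terms in the curvature vanish because
$[\Lambda(x),s_\alpha]=(\alpha,x)\Lambda(\alpha)s_\alpha$.

For $G=e^{-i\Lambda(x)}F$, the system becomes
\begin{equation} \label{gauge}
dG=z\sum_{\alpha>0}L_\alpha B_\alpha\bigl((\alpha,x)\bigr)\,d\log(\alpha,x)\,G,
\qquad\mbox{where } B_\alpha(u)=s_\alpha e^{iu\Lambda(\alpha)}.
\end{equation}
Put $m(x)=\min_{\alpha>0}(\alpha,x)$ for $x\in V_+$. The letters $c,c_0,c_1$
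denote positive constants which depend only on $W$, $L$ and $\rho$; the value
of $c$ may change from line to line.

\begin{lem} \label{asymp}
There is an invertible solution $G$ of \eqref{gauge} on $V_+$, entire in $z$,
such that
\[ \|G(x)-1\|\leq\exp\frac{c\,|z|(1+|z|)}{m(x)}-1
\qquad\mbox{whenever } m(x)\geq c_0(1+|z|).\]
\end{lem}

\begin{proof}
Let $N(x)=\sum_{\alpha>0}L_\alpha\int_{(\alpha,x)}^\infty B_\alpha(u)\,du/u$,
so that \eqref{gauge} reads $dG=-z\,dN\,G$. The diagonal entries of
$\Lambda(\alpha)$ are real and non-zero. Hence integration by parts gives
$\|N\|\leq c/m$, and clearly $\|dN\|\leq c/m$. Choose $c_0$ such that
$\|zN\|\leq1/2$ when $m\geq c_0(1+|z|)$.

Start with the solution such that $G(\rho)=1$, and put $Y=(1+zN)G$. Then
\[ dY=-z^2N\,dN\,(1+zN)^{-1}Y.\]
If $m(x)\geq c_0(1+|z|)$, the norm of the coefficient has integral at most
$c|z|^2/m(x)$ along the ray $x+t\rho$, $t\geq0$. By Gronwall's inequality, $Y$
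and $G$ tend along this ray to an invertible limit $G_\infty$, locally
uniformly in $z$, and
\[ \|Y(x)G_\infty^{-1}-1\|\leq\exp\bigl(c|z|^2/m(x)\bigr)-1.\]
The limit does not depend on $x$, since $dN=O(1/t)$ on the segment from
$x+t\rho$ to $x'+t\rho$. The solution $GG_\infty^{-1}$ has the required
properties.
\end{proof}

From now on $G$ is this solution, $F=e^{i\Lambda}G$ and $v=e^{\pi iz}$.

\begin{lem} \label{monodromy}
Continuation along the loop $e^{i\theta}\rho$, $0\leq\theta\leq2\pi$,
transforms $F$ into $F\,T_{w_0}^2$.
\end{lem}

\begin{proof}
Let $s=s_\alpha\in S$. Join $x\in V_+$ to $sx$ by the half-circle
\[ \gamma_s\colon\quad x+\tfrac12(e^{i\theta}-1)(\alpha,x)\,\alpha
\qquad(0\leq\theta\leq\pi),\]
and continue $F$ along it. By equivariance, $sF(sx)=F(x)\Theta_s$ for a
constant matrix $\Theta_s$. Equivalently, $sG(sx)=G(x)\Theta_s$. We shall show
that $\Theta_s=T_s$.

\emph{Reduction to rank one.} Choose $\xi\in V$ orthogonal to $\alpha$, with
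$(\beta,\xi)>0$ for all other positive roots $\beta$. Fix $R>0$, take
$x=t\xi+R\alpha/2$, and let $t\to+\infty$. For large $t$ we have $m(x)=R$.
Along $\gamma_s$, the terms of \eqref{gauge} with $\beta\neq\alpha$ are
$O(1/t)$. Hence $G(sx)G(x)^{-1}$ tends to the matrix $M_R$ which transports the
solutions of
\begin{equation} \label{rankone}
u\,\frac{dg}{du}=\kappa B_\alpha(u)\,g\qquad(\kappa=zL(s))
\end{equation}
along $u=Re^{i\theta}$, $0\leq\theta\leq\pi$. Now
$sG(sx)G(x)^{-1}=G(x)\Theta_sG(x)^{-1}$, and $G(x)=1+O(1/R)$ by
Lemma~\ref{asymp}. Therefore $sM_R\to\Theta_s$ as $R\to\infty$.

\emph{The rank one calculation.} Let $l(sw)>l(w)$, so that
$\mu=(\alpha,w\rho)>0$. Equation \eqref{rankone} preserves the plane spanned by
$w$ and $sw$. Consider the solution $g=p\,w+e^{i\mu u}q\,sw$ on the half-circle
which equals $w$ at $\theta=\pi/2$. It satisfies
\[ p(\theta)=1+i\kappa\int_{\pi/2}^\theta q(\varphi)\,d\varphi,\qquad
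q(\theta)=i\kappa\int_{\pi/2}^\theta
e^{i\mu R(e^{i\varphi}-e^{i\theta})}p(\varphi)\,d\varphi.\]
In the last integral $\sin\varphi>\sin\theta$, so the exponential has modulus
at most $1$ and tends to $0$ as $R\to\infty$. By Gronwall's inequality, $p$ and
$q$ are bounded independently of $R$. Dominated convergence gives $q\to0$, and
then $p\to1$. So $g\to w$ at both ends of the half-circle, which shows that
$\Theta_sw=sw$.

Next, $sM_R$ represents the operator $g(u)\mapsto sg(-u)$ on the solutions of
\eqref{rankone}. Hence its characteristic polynomial on our plane is
independent of $R$. As $R\to0$ we have $sM_R\to se^{\pi i\kappa s}$, which has
eigenvalues $v^{L(s)}$ and $-v^{-L(s)}$. So $\Theta_s$ satisfies the quadratic
relation of $T_s$. Together with $\Theta_sw=sw$, this proves $\Theta_s=T_s$.

\emph{The loop.} Let $w_0=r_1\cdots r_n$ be a reduced expression. Let $\gamma$
be the path from $\rho$ to $-\rho$ composed of $\gamma_{r_1}$,
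$r_1\gamma_{r_2}$, $r_1r_2\gamma_{r_3}$, and so on. Continuation along $\gamma$
gives $F(w_0x)=w_0F(x)T_{r_n}\cdots T_{r_1}=w_0F(x)T_{w_0}$. Hence continuation
along $\gamma$ followed by $w_0\gamma$ multiplies $F$ on the right by
$T_{w_0}^2$.

At every point of $\gamma$, each positive root has non-zero real part or
positive imaginary part. So adding large positive multiples of $i\rho$ deforms
$\gamma$, without meeting a hyperplane, into the convex set $V+iV_+$. Thus
$\gamma$ is homotopic to the first half of the loop $e^{i\theta}\rho$, and
$w_0\gamma$ is homotopic to the second half.
\end{proof}

We now restrict to the line $x=t\rho$. Writing $F(t)=F(t\rho)$ and
$\Lambda=\Lambda(\rho)$, we have
\begin{equation} \label{line}
F'(t)=(i\Lambda+z\Omega/t)\,F(t).
\end{equation}
Here $\Lambda$ and $\Omega$ are real symmetric matrices, and
$\|\Lambda\|\leq1$. Let $e_j$ be the orthogonal projection onto the
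$j$-eigenspace of $\Omega$ in $\C[W]$. Let $D$ be the set of $z$ such that some
$z(j-j')$ is a positive integer; it is a closed discrete subset of
$\R\setminus\{0\}$. For $z\notin D$, the method of Frobenius gives
\begin{equation} \label{frob}
F(t)=P(t)\,t^{z\Omega}\,U(z).
\end{equation}
The series $P(t)=\sum P_nt^n$ is defined by $P_0=1$ and
$nP_n-z[\Omega,P_n]=i\Lambda P_{n-1}$. It converges locally uniformly for
$t\in\C$ and $z\notin D$, so $U$ is holomorphic outside $D$. We note two
properties of $U$.
\begin{itemize}
\item[(a)] \emph{If $z\notin\R$, then $e_jU=U\pi_j$.} Indeed,
Lemma~\ref{monodromy} gives $v^{2\Omega}U=UT_{w_0}^2$. Since $|v|\neq1$, we can
apply \eqref{pik}.
\item[(b)] \emph{If $z\in i\R$, then $U$ is unitary.} Indeed, the coefficient
in \eqref{line} is then skew-Hermitian for $t>0$. So $F^*F$ is constant, and it
equals $1$ by Lemma~\ref{asymp}. Now let $t\to0$ in \eqref{frob}.
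\end{itemize}

\begin{proof}[Proof of Proposition~\ref{key}]
For $t>0$ and $z\notin D$, put
\[ \psi(t)=F(t)C_w,\qquad g(t)=t^{-kz}\psi(t),\qquad \eta(z)=e_kU(z)C_w.\]

\emph{Step 1: $\eta$ is holomorphic for $\Re z\geq0$.} By (a) and the
minimality of $k$, we have $e_jU(z)C_w=0$ for $j<k$; by continuity this holds
for all $z\notin D$. So \eqref{frob} shows that $g(t)\to\eta(z)$ as $t\to0$,
locally uniformly for $\Re z>0$, $z\notin D$. But $g(t)$ is entire in $z$. By
the maximum principle, the convergence is also uniform on small discs about the
positive points of $D$. These singularities of $\eta$ are therefore removable.

\emph{Step 2: growth in the half-plane.} Let $r=\Re z>0$ and $z\notin D$. Put
$g_-=\sum_{j<k}e_jg$ and $Q=\|g\|^2-2\|g_-\|^2$. Thus
$Q=\langle\varepsilon g,g\rangle$, where
$\varepsilon=\sum_{j\geq k}e_j-\sum_{j<k}e_j$. We have
$g'=(i\Lambda+z(\Omega-k)/t)g$ and $\varepsilon(\Omega-k)=\sum_j|j-k|e_j$.
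Since the $j$ are integers,
\[ Q'\geq-2\|g\|^2+\frac{2r}{t}\|g_-\|^2
=-2Q+\Bigl(\frac{2r}{t}-4\Bigr)\|g_-\|^2.\]
Hence $e^{2t}Q$ is non-decreasing for $0<t\leq r/2$. Its limit at $t=0$ is
$\|\eta(z)\|^2$, so
\[ \|\eta(z)\|\leq e^{r/2}\,(r/2)^{-kr}\,\|\psi(r/2)\|.\]
Put $t_1=c_1(1+|z|)$, where $c_1=\max(1,c_0/m(\rho))$. By \eqref{line}, the
derivative of $\log\|\psi\|$ has absolute value at most $r\|\Omega\|/t$.
Integrating from $r/2$ to $t_1$, we obtain
\[ t_1^{kr}\,\|\eta(z)\|\leq
e^{r/2}\,(2t_1/r)^{r(k+\|\Omega\|)}\,\|\psi(t_1)\|.\]
Here $k+\|\Omega\|\geq0$ and $(2t_1/r)^r\leq e^{2t_1}$. Moreover
$\|\psi(t_1)\|\leq ce^{c|z|}$, by Lemma~\ref{asymp} and because the entries of
$C_w$ are Laurent polynomials in $e^{\pi iz}$. So
$t_1^{kr}\|\eta(z)\|\leq ce^{c|z|}$. As $t_1/|1+z|$ lies between two positive
constants, the holomorphic function
\[ \phi(z)=e^{\pi ikz/2}\,(1+z)^{kz}\,\eta(z)\]
is $O(e^{c|z|})$. By continuity, this bound holds on the whole half-plane
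$\Re z\geq0$.

\emph{Step 3: the imaginary axis.} Write $h=\pi_kC_w=\sum_yh_y(v)T_y$, and put
$n(v)=\|h\|$ for real $v>0$, $v\neq1$. Since $h$ is bar-invariant and
$T_{w_0}\overline{T}_y=T_{w_0y}$, we have
$T_{w_0}h=\sum_yh_y(v^{-1})T_{w_0y}$. Since $T_{w_0}$ is symmetric,
$\|T_{w_0}h\|^2=\langle T_{w_0}^2h,h\rangle=v^{2k}\|h\|^2$. Therefore
\begin{equation} \label{sym}
n(v^{-1})=v^kn(v).
\end{equation}
Let $z=i\sigma$ with $\sigma$ real and non-zero. By (a) and (b), we have
$\|\eta(i\sigma)\|=n(e^{-\pi\sigma})$. Also
$\sigma\arg(1+i\sigma)=\pi|\sigma|/2+O(1)$. Up to factors lying between two
positive constants, we thus have
\[ \|\phi(i\sigma)\|\asymp e^{-\pi k(\sigma+|\sigma|)/2}\,n(e^{-\pi\sigma})
=n(e^{\pi|\sigma|}),\]
where \eqref{sym} is used if $\sigma>0$.

Suppose now that $h\to0$ as $v\to+\infty$. The $h_y$ are rational functions, so
$n(v)=O(v^{-1})$ and $\|\phi(i\sigma)\|=O(e^{-\pi|\sigma|})$. Carlson's
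theorem, applied to each coordinate, gives $\phi=0$. Then $h=0$, contrary to
the choice of $k$.
\end{proof}

\section{Induction and left cells in type $F_4$} \label{sec:f4}

Let $W$ be of type $F_4$. Using the diagram automorphism, we may assume
$b\geq a$. We label $\Irr(W)$ as in \cite{GP} and \cite{Ge04}. There are twelve
reflections in each class, so
$\omega_E=12\bigl(a\chi_E(s_1)+b\chi_E(s_3)\bigr)/\dim E$. This gives:
\[\setlength{\arraycolsep}{3pt}
\begin{array}{c|cccccccccc}
E&1_1&1_3&2_1&2_3&4_2&4_4&8_1&8_3&9_1&9_3\\ \hline
\omega_E/2&6a{+}6b&6b{-}6a&6a&6b&3a{+}3b&3b{-}3a&3a&3b&2a{+}2b&2b{-}2a\\
E\otimes\sgn&1_4&1_2&2_2&2_4&4_5&4_3&8_2&8_4&9_4&9_2
\end{array}\]
We call $M\otimes\sgn$ the \emph{twist} of $M$. Twisting changes the sign of
$\omega_E$. The remaining representations $4_1,6_1,6_2,12_1,16_1$ are their own
twists and have $\omega_E=0$.

Let $I=\{s_2,s_3,s_4\}$. Then $W_I$ is of type $B_3$, with $p=a$ and $q=b$ in
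the notation of Corollary~\ref{typeB}. Table~\ref{tabind} describes induction
from $W_I$; the other five irreducible representations of $W_I$ are the twists
of those shown.

\begin{table}[htbp]
\caption{Induction from $W_I$ to $W$} \label{tabind}
$\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l}
(3,\varnothing)&1_1+2_3+4_2+8_3+9_1\\
(\varnothing,3)&1_3+2_3+4_4+8_3+9_3\\
(21,\varnothing)&2_1+8_1+9_1+9_2+4_1+16_1\\
(2,1)&4_2+8_1+8_3+9_1+9_3+6_2+12_1+16_1\\
(1,2)&4_4+8_2+8_3+9_1+9_3+6_1+12_1+16_1
\end{array}$
\end{table}

This table is easily checked by Frobenius reciprocity. Up to linear characters,
the irreducible representations of $W$ are $1_1$, $2_1$, $2_3$,
$4_1=2_1\otimes2_3$, the products of these four with the reflection
representation $4_2$, and $9_1=S^2(4_2)-1_1$, $6_2=\bigwedge^2(4_2)$,
$12_1=6_2\otimes2_3$. The restrictions of $2_1$, $2_3$ and $4_2$ to $W_I$ are
$(21,\varnothing)$, $(3,\varnothing)+(\varnothing,3)$ and
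$(3,\varnothing)+(2,1)$.

Let $\mathcal{T}$ be the set consisting of the representations in
Table~\ref{tabcon}, for the given $a,b$, and their twists. The constructible
representations are known: \emph{they are the members of $\mathcal{T}$,
together with the irreducible representations which occur in no member of
$\mathcal{T}$.} See \cite[\S 12]{Lu82} for $a=b$, and \cite[22.27]{Lu03} with
Remark~\ref{slip} below for $a\neq b$. The values of $f_E$ are taken from
\cite[\S 1.3]{GJ}. They show that $\nu(M)=1$ for all $M\in\mathcal{T}$.

\begin{table}[htbp]
\caption{Reducible constructible representations, up to twist} \label{tabcon}
$\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
&M&f_E\mbox{ for the constituents}\\ \hline
b>a&4_1+16_1&2,\,2\\
&6_1+12_1+16_1,\quad 6_2+12_1+16_1&3,\,6,\,2\\ \hline
\mbox{also, if }b=2a&1_3+8_3,\quad 2_1+9_1,\quad 8_3+9_1&2,\,2\\ \hline
b=a&2_1+4_2,\quad 2_3+4_2&2,\,2\\
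&4_4+9_3+6_1+12_1+16_1&4,\,8,\,3,\,24,\,4\\
&1_3+4_4+2{\cdot}9_3+6_2+12_1+16_1&8,\,4,\,8,\,12,\,24,\,4\\
&4_1+9_2+9_3+6_2+12_1+2{\cdot}16_1&8,\,8,\,8,\,12,\,24,\,4
\end{array}$
\end{table}

By Lemma~\ref{lower}, a union of left cells which carries a member of
$\mathcal{T}$ is a single left cell. We use this without further comment in the
next two lemmas.

\begin{lem} \label{unequal}
If $b>a$, then $\mathcal{T}$ is the set of reducible left cell representations.
\end{lem}

\begin{proof}
By Corollary~\ref{typeB}, the left cell representations of $W_I$ are
irreducible, and so all ten irreducible representations occur. By
Corollary~\ref{layers}, $W$ is partitioned into unions of left cells which
carry the layers of the rows of Table~\ref{tabind} and their twists. Two
entries in one row have the same value of $\omega_E$ only in these cases:
\begin{itemize}
\item both are among $4_1,6_1,6_2,12_1,16_1$;
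\item $b=2a$ and both are among $1_3,2_1,8_3,9_1$;
\item $2b=5a$ and they are $8_1,9_3$; or $b=5a$ and they are $4_4,9_1$.
\end{itemize}
The first two cases give exactly the representations in Table~\ref{tabcon}.

It remains to see that, in the third case, neither the layer nor its twist is
carried by a single left cell. Let $J=\{s_1,s_2,s_3\}$. Since
$b/a\in\{5/2,5\}$, Corollary~\ref{typeB} applies to $W_J$ as well. If there
were such a cell, Lemma~\ref{induction} would show that the two summands have a
common constituent on restriction to $W_J$. Now apply the diagram automorphism,
which interchanges $a$ and $b$ in the formulas for $\omega_E$. We find that
$8_3$ and $9_2$, or $4_3$ and $9_1$, lie together in a row of
Table~\ref{tabind} or in its twist. This is not the case.
\end{proof}

For $a=b$ we also use three elementary facts from \cite[\S\S 2--4]{KL}. Let
$\cR(w)=\{s\in S\mid l(ws)<l(w)\}$.
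\begin{itemize}
\item The set $\cR(w)$ is constant on each left cell $\fC$; we denote it by
$\cR(\fC)$.
\item The set $\fC w_0$ is a left cell, and it carries $[\fC]\otimes\sgn$.
\item Suppose that $\cR(\fC)$ contains exactly one of $s_1,s_2$. For
$w\in\fC$, let $w^*$ be the unique element of $\{ws_1,ws_2\}$ such that
$\cR(w^*)$ contains just the other one. Then $\fC^*=\{w^*\mid w\in\fC\}$ is a
left cell and $[\fC^*]\cong[\fC]$.
\end{itemize}

\begin{lem} \label{equal}
If $b=a$, then $\mathcal{T}$ is the set of reducible left cell representations.
\end{lem}

\begin{proof}
We first consider $W_I$. For $J\subseteq I$, the longest element of $W_J$ forms
a left cell of $W_J$ which carries the trivial representation. Let $|J|=2$. By
Lemma~\ref{induction}, the set $\{u\in W_I\mid\cR(u)=J\}$ is a union of left
cells carrying $\Ind_{W_J}^{W_I}(1)-(3,\varnothing)$. For the three choices of
$J$, this representation is
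\[ Y_1,\qquad Y_1+(1,2)+(11,1),\qquad Y_2+(1,2),\]
where $Y_1=(2,1)+(21,\varnothing)$ and $Y_2=(2,1)+(\varnothing,3)$. By
\eqref{content}, the sum of the reflections of $W_I$, weighted by $L$, acts on
$Y_1$, $Y_2$, $(1,2)$, $(11,1)$ by $3a$, $3a$, $a$, $-a$. Apply
Theorem~\ref{scalar}, and then multiply by the longest element to reach the
elements with $|\cR(u)|\leq1$. We see that $W_I$ is partitioned into unions of
left cells carrying $(3,\varnothing)$, $(1,2)$, $Y_1$, $Y_2$ and their twists.
On the parts which carry $Y_1$ or $Y_2$ we have $|\cR(u)|=2$.

By Table~\ref{tabind}, the layers of the induced representations are:
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{c|llll}
(3,\varnothing)&2_3+4_2,&9_1,&8_3,&1_1\\
(1,2)&8_2,&9_1,&8_3,&4_4+9_3+6_1+12_1+16_1\\
Y_1&2_1+4_2,&2{\cdot}9_1,&2{\cdot}8_1+8_3,&
4_1+9_2+9_3+6_2+12_1+2{\cdot}16_1\\
Y_2&2_3+4_2,&9_1,&8_1+2{\cdot}8_3,&1_3+4_4+2{\cdot}9_3+6_2+12_1+16_1
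\end{array}\]
So Corollary~\ref{layers} shows that every member of $\mathcal{T}$ is carried
by a left cell. It also shows that any other reducible left cell representation
involves, up to twist, only $8_1$, $8_3$ and $9_1$.

Call a left cell $\fC$ \emph{bad} if $[\fC]$ is reducible and involves only
these three representations. In view of the symmetry $\fC\mapsto\fC w_0$, it
suffices to show that there is no bad cell. A bad cell must come from the row
of $Y_1$ or $Y_2$. Since $\cR(xu)\cap I=\cR(u)$ for $x\in X_I$ and $u\in W_I$,
exactly one of $s_2,s_3,s_4$ is missing from $\cR(\fC)$. The diagram
automorphism permutes the bad cells, so exactly one of $s_1,s_2,s_3$ is missing
as well. Thus, for every bad cell,
\[ S\setminus\cR(\fC)\quad\mbox{is one of}\quad
\{s_2\},\ \{s_3\},\ \{s_1,s_4\}.\]
In particular, $\cR(\fC)$ contains both or neither of $s_1,s_4$.

If there is a bad cell, then by symmetry there is one for which the missing set
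is not $\{s_3\}$. Then $\fC^*$ is defined and is bad. But passing from $\fC$ to
$\fC^*$ changes whether $s_1$ lies in $\cR$. It does not change whether $s_4$
does, because $s_4$ commutes with $s_1$ and $s_2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemmas~\ref{unequal} and~\ref{equal} settle the reducible representations. Let
$E$ be irreducible. If $E$ occurs in a member of $\mathcal{T}$, then
$f_E\geq2$, so by Lemma~\ref{lower} no left cell carries $E$. Suppose that $E$
occurs in no member of $\mathcal{T}$. It occurs in $[\fC]$ for some left cell
$\fC$, since $W$ carries the regular representation. As
$[\fC]\notin\mathcal{T}$, this representation is irreducible, and so
$[\fC]=E$.
\end{proof}

\begin{rem} \label{slip}
For $b=2a$, the list in \cite[22.27]{Lu03} contains two superfluous entries,
$1_3+2_1$ and its twist; this was pointed out in \cite[Remark~4.10]{Ge04}. Here
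is a direct check. Suppose that one of them is the truncated induction of a
constructible representation $M$ of a maximal parabolic subgroup. That subgroup
contains $s_1$ or $s_2$, which act on the two summands by opposite scalars. So
$M$ is reducible. Then the subgroup is of type $B_3$, and $M$ has a constituent
of dimension $3$ \cite[Chap.~22]{Lu03}. The truncated induction of this
constituent is non-zero, and all its constituents have dimension at least $3$.
This is impossible.
\end{rem}

\end{document}
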